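# Quantum repeaters based on single-excitation registers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a quantum repeater made of atomic ensembles, linear optics and photon counters in which each doubling of the distance costs the retrieval of one photon instead of two. The nodes store many qubits in one collective excitation, prepared with heralded qubit amplifiers. Let $\eta$ be the product of the memory and detector efficiencies. For $\eta\le1/2$, where loss codes fail, the distribution time over $N$ links is $O(N^{\log_2(1/\eta)+\varepsilon})$ for any $\varepsilon>0$. The qubit-amplifier repeater has exponent $\log_2(3/\eta^2)$, and we show that exact swaps acting on one pair from each side cannot go below $2\log_2(1/\eta)$. Our exponent is optimal within a broad class of swapping protocols. No post-selection is needed, the error bound is independent of the distance, and the average memory per node is bounded. The constant factors are very large, so the result concerns scaling rather than near-term hardware.

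## I. Introduction

Fiber losses make the direct distribution of entanglement exponentially slow. A quantum repeater [1] avoids this by creating entangled pairs over short links, storing them and joining them by entanglement swapping. Duan et al. [2] showed that atomic ensembles and linear optics suffice. Swapping is then probabilistic, and its success probability fixes the power of the distance with which the waiting time grows.

The most efficient schemes of this kind swap by a two-photon detection [3–5]. This succeeds with probability $\eta^2/2$, where $\eta=\eta_M\eta_D$ is the product of the memory and detector efficiencies. Minář, de Riedmatten and Sangouard [5] used heralded qubit amplifiers [6] to remove the final post-selection and to approach the rate obtained with ideal pair sources. Their distribution time over $N$ links scales as $N^{\log_2(3/\eta^2)}$. Later work has improved on this in three ways:

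- Multiplexing and buffering remove the waiting overhead, giving the exponent $\log_2(2/\eta^2)$ [7].
- Ancillary photons or high-dimensional entanglement reduce the penalty $1/2$ of the Bell measurement [8].
- Loss codes make swapping nearly deterministic, but only for efficiencies above $1/2$ [9].

For $\eta\le1/2$, the factor $\eta^2$ per swap has remained. Pairing only the photons that have survived would avoid it, as in the single-node scheme of Ref. [10]. However, this needs a nondestructive test of arrival, which with linear optics costs further lossy detections.

Here we replace $\eta^2$ by $\eta$, for arbitrary nonzero source, memory and detector efficiencies. The ends of many pairs are teleported into a *register*, that is, one excitation spread over many modes. When a node learns which pairs are still alive, it retrieves this excitation and swaps them all in one detection. Loading the registers is inefficient, but it is needed only once for many doublings of the distance. For $\eta\le1/2$ the exponent becomes $\log_2(1/\eta)+\varepsilon$, less than half that of Ref. [5].

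Several ingredients are known. These are deterministic logic within one photon and its use in Bell measurements [11], photons carrying several qubits for entanglement distribution [12], the joining of photonic qubits [13], multiport teleportation of qudits [14], and nested purification [1]. Our contribution is the architecture and its scaling.

Section II gives the model and the limits that serve as a reference. Section III describes the register source, Section IV the elementary link and Section V the swapping. Section VI states the main theorem, and Section VII concludes. The longer calculations are in the Appendix.

## II. Quantum repeaters with one-to-one swaps

We use the device model of Ref. [5]. A pair source emits one pair with probability $p$ and several pairs with probability $O(p^2)$, in an incoherent mixture. A single-photon source emits one photon with probability $q$, and otherwise nothing. The memory inefficiency is charged at retrieval and is the same for all modes. Passive optics and switches are lossless. Dark counts, mode mismatch and memory decoherence are neglected. Sources run at a fixed clock rate, and all storage takes place in the ensembles.

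For $N=2^n$ links of length $L_0$, the usual estimate of the distribution time is [3]

$$
T\simeq\Big(\frac32\Big)^n\frac{L_0}{c}\,\frac1{P_0P^n},\tag{1}
$$

where $P_0$ and $P$ are the success probabilities for link creation and swapping. Throughout, we write

$$s=\eta^2/2$$

for the success probability of the two-photon Bell measurement. Setting $P=s$ gives the exponent of Ref. [5].

We call a swap *one-to-one* if it measures one separately stored pair end from each side and uses up both pairs. The following bound holds for any encoding of the ends and any ancillas.

**Proposition 1.** *Let $AB$ and $CB'$ be in a product state, where $B$ and $B'$ consist of finitely many modes with bounded photon number. Let $B$ undergo pure loss with transmission $\eta\le1/2$, and then let $BB'$ be measured in any way. The outcomes that leave $AC$ in a pure entangled state have total probability at most $\eta$. If $B'$ undergoes the same loss, the bound is $\eta^2$.*

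The proof is in Appendix A. Closely related bounds are known for the erasure channel, as is their connection with the Erdős–Ko–Rado theorem [15]. We adapt them to bosonic loss and to swapping. Uniform detector loss commutes with passive optics, so the proposition applies with $\eta=\eta_M\eta_D$ when the retrieved light is sent to photon counters.

The next statement turns such a bound into an exponent. It is a variant of known rate bounds for probabilistic swapping [7].

**Proposition 2.** *Consider a protocol that holds pure entangled pairs and lengthens them only by swapping. Let elementary pairs be created at a mean rate of at most $r$ per link. Suppose that retrieving an end uses up its pair. Suppose also that, given the past, the retrieved pair is handed on with probability at most $P$, either by a swap with another retrieved pair or by transfer to another memory of the node. Then the mean time per end-to-end pair satisfies*

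$$T\ge N^{\log_2(1/P)}/r .\tag{2}$$

*Proof.* Give a pair spanning $\ell$ links the weight $\ell^a$, with $a=1+\log_2(1/P)$. By convexity,
$$(\ell_1+\ell_2)^a\le(\ell_1^a+\ell_2^a)/P .$$
A retrieved pair therefore contributes at most $\ell^a/P$ to the new weight, and does so with probability at most $P$. Hence retrievals do not increase the expected total weight. Elementary pairs add weight at a rate of at most $Nr$, and each delivered pair carries the weight $N^a$. ∎

For $\eta\le1/2$, this has two consequences.

1. Repeaters with exact one-to-one swaps have exponent at least $2\log_2(1/\eta)$. This covers boosted and encoded Bell measurements [8,9].
2. Suppose that nodes may measure many ends jointly, and that each end is either encoded on its own or carried by a single excitation, possibly shared with other ends. Then the exponent is at least $\log_2(1/\eta)$. Indeed, $P\le\eta$ follows from Proposition 1 in the first case, and from the survival probability of the excitation in the second.

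We now construct a repeater that reaches the second limit.

## III. On-demand register source based on qubit amplifiers

Let $h_x$, with $x\in\{0,1\}^M$, be $D=2^M$ memory modes. One excitation in these modes holds $M$ qubits, which we call *slots*. A register is the state

$$
|R_M\rangle=2^{-M/2}\sum_x h_x^\dagger\prod_{j=1}^M g_{j,x_j}^\dagger|0\rangle ,\tag{3}
$$

where each $g_j$ is a separately stored dual-rail qubit, called an *anchor*. As a state of qubits, (3) is a product of $M$ Bell pairs, one between each slot and its anchor. Two properties follow.

- Measuring or losing an anchor affects only its own slot.
- Any orthonormal basis of the slots can be measured with a $D$-mode interferometer [16] and counters. The measurement gives a click with probability $\eta$, whatever the state and the basis.

To prepare (3), we start from the source of Ref. [5], Sec. III. When run with pair probability $p'$, it heralds with probability $\Theta(p')$ and stores two qubits, $g$ and $out$. Except with conditional probability $O(p')$, their state is

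$$
\lambda|\Phi^+\rangle\langle\Phi^+|+(1-\lambda)\,\rho_g\otimes|0\rangle\langle0|_{out},\tag{4}
$$

where $\rho_g$ contains one excitation. The weight $\lambda>0$ is independent of $p'$ to leading order. We take $p'=p^2$.

We prepare $M$ such pairs and retrieve their $out$ qubits. We also fire $D-1-M$ single-photon sources, and a pair source with emission probability $p$ whose one-pair state is

$$
\sum_x c_x\,h_x^\dagger\, in_x^\dagger|0\rangle,\qquad
c_x=\frac{(-1)^{|x|}}{\sqrt Z}\binom{D-1}{|x|}.
$$

Here $|x|$ is the Hamming weight and $Z$ is the normalization. The modes $h_x$ are stored.

The other photons enter the interferometer $U_{yx}=(-1)^{x\cdot y}/\sqrt D$ as follows.

- The mode $in_x$ goes to input $x$.
- The mode $out_{j,1}$ goes to the input labelled by the $j$th unit vector.
- The modes $out_{j,0}$ and the single photons go to input $0$.

No input receives more than $D$ modes. Beam splitters can therefore couple every mode to its input with the same amplitude $D^{-1/2}$. The herald is one count at each of the $D$ outputs.

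Assume first that all $M$ amplifier pairs have the form (4). If the last source emits no pair, at most $D-1$ photons are present and there is no herald. If it emits one pair, a herald certifies that all $D$ photons were present and detected. Appendix B shows that the heralding amplitude for $in_x$, together with the values $z\in\{0,1\}^M$ of the $out$ qubits, is

$$
(-1)^{|x|}\,\frac{D!}{D^D}\binom{D-1}{|x|}^{-1}\delta_{xz}.\tag{5}
$$

The coefficients $c_x$ cancel the dependence on $|x|$, so the stored state is exactly (3). To leading order, this event has probability

$$
p\,(\lambda\eta_M)^M q^{D-1-M}\eta_D^D\,(D!/D^D)^2/Z=\Theta(p).
$$

Every other herald requires a multiple emission, either in the last source or in an amplifier. These events have total probability $O(p^2)$.

A heralded register is therefore perfect except with probability $O(p)$. In the exceptional case we call it *faulty* and assume nothing about its state. Repeating until the herald occurs gives an on-demand source for every $M$ and all $q,\eta_M,\eta_D>0$.

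## IV. Entanglement creation in the elementary link

Elementary links are created as in Ref. [5]. Each side prepares the state (4) and sends its $out$ photon to a central two-photon Bell measurement. A coincidence excludes the vacuum terms and leaves the two $g$ qubits in a Bell state. We repeat the attempts during a fixed time $\tau_0$, chosen so that the link is heralded with probability at least $3/4$. We call this a *run of level 0*.

Let $\varphi=O(p)$ bound the probability that a heralded link or register is faulty. Faults in different preparations are independent. Known Pauli corrections are tracked classically and are omitted below.

A stored pair end is *loaded* into a register by a two-photon Bell measurement with an unused anchor. With probability $s$, the end is teleported into the corresponding slot. A failure is heralded, and it spoils only that pair and that slot. Both ends of a pair are thus loaded with probability $s^2$.

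## V. Entanglement swapping operations

Fix an integer $k\ge3$ and define

$$
b=\Big\lceil\frac{4k^3}{\eta}\Big\rceil,\qquad
w_0=\Big\lceil\frac{4(kb+4)}{\eta^{k}}\Big\rceil,\qquad
u=\Big\lceil\frac{2w_0}{s^3}\Big\rceil,\qquad K=b^2u,\tag{6}
$$

together with $\theta=(1-1/k)\eta$ and $M=2bu$. At fixed $\eta$, we have $K=O(k^{10}\eta^{-k})$.

A run of level $j$ has a fixed duration $\tau_j$ and tries to produce one pair over $2^{kj}$ links. A run of level $j+1$ acts on $2^k$ adjacent segments of that length, whose end points we number $0,\dots,2^k$. Adjacent runs use separate memories at their common node. The run has four steps.

**1. Preparation.** Each of the $2^k+1$ nodes prepares $b$ registers with $M$ slots. The time allowed is chosen so that all registers are heralded with probability at least $15/16$.

**2. Loading.** In all segments in parallel, level $j$ is run $K$ times in succession. Of these runs, $u$ are assigned to each of the $b^2$ choices of one register at the left node and one at the right node. After each successful run, we try to load the two ends into the assigned registers.

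A register takes part in $bu$ runs on each side, so its slots suffice. The run fails unless each of the $b^2$ register choices, in every segment, has received at least $w_0$ pairs.

**3. Swapping.** There are $k$ rounds. Round $i$ reads the nodes whose number is an odd multiple of $2^{i-1}$. Before this round, any two registers at neighboring unread nodes share at least $w_{i-1}$ pairs. The slots of these pairs are known from the earlier messages.

Consider a register $\beta$ at a node being read. For each register $\alpha$ of its left neighbor and each register $\gamma$ of its right neighbor, it matches $\lfloor w_{i-1}/b\rfloor$ of the $\alpha\beta$ pairs with equally many $\beta\gamma$ pairs. This can be done without using any pair twice.

The excitation of $\beta$ is then retrieved and measured in the product of the Bell bases of the matched slots. The remaining slots are measured in the computational basis. A single click completes all these swaps, and it occurs with probability $\eta$.

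The run fails if fewer than $\theta b$ registers of the node click. Otherwise, every $\alpha$ and $\gamma$ now share at least

$$
w_i=\lceil\theta b\rceil\,\lfloor w_{i-1}/b\rfloor\ \ge\ \theta w_{i-1}-b\tag{7}
$$

pairs. The node sends its records to both neighbors. Since $(1-1/k)^k\ge1/4$, Eqs. (6) and (7) give

$$w_k\ge\theta^kw_0-kb\ge4 .$$

**4. Purification.** The first registers of the two outer nodes now share four pairs, in slots that we relabel $1,\dots,4$. Each of these registers also has an unused slot, labelled $5$. Each outer node reads its first register by measuring the commuting operators

$$
X_1X_2X_3X_4,\qquad Z_1Z_2Z_3Z_4,\qquad X_1X_2X_5,\qquad Z_1Z_3Z_5 .\tag{8}
$$

The run succeeds if both registers click and the two nodes obtain equal values for each of the first two operators. The output pair consists of the two anchors of the slots $5$, which have never been retrieved.

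This is purification with the four-qubit code [17]. If the four pairs are perfect, the comparison always passes. The last two operators in (8) then fix $XX$ and $ZZ$ on the two anchors, leaving a known Bell state. If three pairs are perfect and the fourth is arbitrary, the comparison measures $XX$ and $ZZ$ on the fourth. Acceptance projects it onto $|\Phi^+\rangle$, so the output is again perfect.

## VI. Performance

**Theorem.** *Fix $\eta_M,\eta_D,q\in(0,1]$, the link length, the clock rate and $\varepsilon>0$. There are constants $p_0>0$ and $C$ with the following property. For every $0<p\le p_0$ and every $N$, the repeater delivers a heralded, stored pair over $N$ links with fidelity*

$$F\ge1-Cp$$

*and without post-selection. Its mean distribution time obeys*

$$
T\le C_p\,N^{\log_2(1/\eta)+\varepsilon}\quad(\eta\le1/2),\qquad
T\le C_p\,N\quad(\eta>1/2),\tag{9}
$$

*where $C_p$ depends on $p$ but not on $N$. The number of memory modes per node is at most $C$ on average, and at most $C\log_2(2N)$ at any node.*

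*Proof.* First take $N=2^{kJ}$. Put $Q=2^kK$, and choose $p_0$ so that $\varphi\le\eta^2/(12Q^3)$. Appendix C shows that, at every level, a run delivers a perfect pair with probability at least $s$ and a faulty one with probability at most $2Q\varphi$. Repeating level $J$ until it succeeds therefore gives

$$F\ge1-2Q\varphi/s,\qquad T\le\tau_J/s .$$

To find $\tau_J$, let $t_j=2^{kj}L_0/c$. In a run of level $j+1$, exchanging the loading results takes $t_j$. The swapping rounds take $(2^k-1)t_j$, and the final comparison takes $2^kt_j$. Hence

$$
\tau_{j+1}=K\tau_j+2^{k+1}t_j+\tau_R ,\tag{10}
$$

where the constant $\tau_R$ covers register preparation and local measurements. For $K\ne2^k$, this gives $\tau_J=O(\max\{K,2^k\}^J)$.

Now $k^{-1}\log_2K\to\log_2(1/\eta)$ as $k\to\infty$. If $\eta\le1/2$, then $K>2^k$, and we fix $k$ so that $k^{-1}\log_2K\le\log_2(1/\eta)+\varepsilon$. If $\eta>1/2$, we fix $k$ so that $K<2^k$. This proves (9).

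A node needs at most $2b$ registers for each level in which it takes part. Each register uses $2^M+4M$ modes, including those for its preparation. Level $j+1$ involves only $N2^{-kj}+1$ nodes, which gives both memory bounds.

For general $N$, insert at most $2^k-1$ links of zero length at each node to reach a power of $2^k$. This changes only the constants. ∎

For $\eta\le1/2$, the exponent matches the second limit of Section II. For $\eta>1/2$, linear scaling is optimal because of the signal travel time, although in that range it is also available from loss codes [9]. The new regime is thus $\eta\le1/2$, which Table I summarizes. In addition, our $p$ does not decrease with $N$. Without purification, as in Ref. [5], it must decrease to keep the fidelity fixed.

| Scheme | Exponent | $\eta=0.5$ | $\eta=0.25$ | $\eta=0.1$ |
|---|---|---|---|---|
| Qubit-amplifier repeater [5] | $\log_2(3/\eta^2)$ | 3.58 | 5.58 | 8.23 |
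| Two-photon swap with buffering [7] | $\log_2(2/\eta^2)$ | 3 | 5 | 7.64 |
| Lower bound for exact one-to-one swaps | $2\log_2(1/\eta)$ | 2 | 4 | 6.64 |
| This work, up to $\varepsilon$ | $\log_2(1/\eta)$ | **1** | **2** | **3.32** |

*Table I. Exponent of $N$ in the distribution time.*

Registers also show that the bound $\eta^2$ of Proposition 1 is tight with linear optics. Give a node two registers, one per side, and use the first anchor of each as the photon sent into the elementary link. To swap, try two-photon Bell measurements between corresponding remaining anchors. One success creates a Bell pair between two slots of the two registers. A Bell measurement within each register then completes the swap, as in hyperentanglement-assisted analysis [11]. Thus

$$
P=\eta^2\big[1-(1-s)^{M-1}\big]\ \longrightarrow\ \eta^2\qquad(M\to\infty).\tag{11}
$$

This variant can be compared with the benchmark of Ref. [5]: 1000 km, 16 links, $\eta_M=\eta_D=0.9$, an attenuation length of 22 km and $c=2\times10^8$ m/s. We neglect the preparation time and set $P_0=(\eta\eta_t)^2/2$, where $\eta_t$ is the transmission over half a link. Equations (1) and (11) then give $T\simeq1.9$ s for $M=4$ and $1.1$ s for $M=5$. Ref. [5] reports 7.4 s for its protocol and 6 s for ideal pair sources.

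The result has three limitations.

- **The constants are very large.** A register needs $2^M$ modes, $M$ grows exponentially with $k$, and the heralding probability of Section III falls exponentially with $2^M$. Even for $M=4$, preparation would dominate at realistic clock rates. We claim no practical advantage over multiplexing at 1000 km.
- **Storage is ideal apart from retrieval loss.** As in Ref. [5], the fidelity refers to the stored pair, and decoherence is neglected.
- **Optimality holds within the classes of Section II.** These exclude protocols with mixed intermediate states, such as single-click swapping, and joint multiphoton encodings of several ends. The theorem itself does not depend on these restrictions.

## VII. Conclusion

For efficiencies up to one half, no encoding lets an exact one-to-one swap succeed with probability above $\eta^2$. We have shown that a repeater need not pay this price. Collecting many pair ends in one excitation lets a node choose its swaps late and perform them with a single detection. With the devices of the qubit-amplifier repeater, this lowers the exponent of the distribution time from $\log_2(3/\eta^2)$ to $\log_2(1/\eta)+\varepsilon$. The scheme needs no post-selection, and its error bound does not grow with the distance. It remains open whether a similar exponent can be reached with registers of moderate size.

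## Appendix

### A. Proof of Proposition 1

It suffices to treat $\eta=t/m$ with integers $m\ge2t$. Additional loss can be included in the measurement, and the general case follows by taking a limit from above.

Let $\rho$ be the state of $AB$ after the loss. Call a linear map $W$ on $B$ *exact* if $W\rho W^\dagger$ is, up to a nonzero factor, a pure entangled state of $A$ and the output of $W$. Let $\Pi$ project onto the span of the ranges of $W^\dagger$ over all exact $W$, and put $\mu=\mathrm{Tr}\,\rho\Pi$.

*Bound on $\mu$.* Instead of applying the loss, split each mode of $B$ into $m$ equal parts, and let $\Psi$ purify the result. For any set $S$ of $t$ parts, recombining them gives a system $B_S$ such that $AB_S$ is in the state $\rho$.

Let $S$ and $S'$ be disjoint, and let $W$ and $W'$ be exact maps on $B_S$ and $B_{S'}$. Then $WW'\Psi=0$, since otherwise $A$ would be in a pure entangled state with each of two distinct systems. By linearity, $\Pi_S\Pi_{S'}\Psi=0$. The vectors $v_S=\Pi_S\Psi-\mu\Psi$ therefore satisfy

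$$
\|v_S\|^2=\mu(1-\mu),\qquad\langle v_S,v_{S'}\rangle=-\mu^2\quad\text{if }S\cap S'=\emptyset .
$$

The Kneser graph, which joins disjoint $t$-subsets, is regular. Its least eigenvalue is $-t/(m-t)$ times its degree [18]. Summing over its edges gives

$$
-\mu^2\ge-\frac{t}{m-t}\,\mu(1-\mu),
$$

and hence $\mu\le t/m=\eta$.

*Bound on the measurement.* Restrict $B$ and $B'$ to the supports of their states. Refine the measurement into rank-one effects $|o\rangle\langle o|$, which does not alter a pure conditional state. Write the state of $CB'$ as $\sum_f|\psi_f\rangle\langle\psi_f|$.

The outcome $o$ leaves $AC$ in the state $\sum_fW_f\rho W_f^\dagger$, where $W_f=\langle o|\psi_f\rangle$ maps $B$ to $C$. If this state is pure and entangled, every $W_f$ is exact or zero, so $W_f=W_f\Pi$. The partial inner products of the $\psi_f$ with vectors of $C$ span the support of $B'$. Hence $(\Pi\otimes1)|o\rangle=|o\rangle$.

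The successful effects therefore sum to at most $\Pi\otimes1$, and their probability is at most $\mu\le\eta$. The argument allows the partner system $C$ to depend on the outcome. If $B'$ also undergoes the loss, the same reasoning bounds the sum by $\Pi\otimes\Pi'$, whose expectation is at most $\eta^2$. ∎

### B. Heralding amplitude

A photon sent to input $x$ reaches output $y$ with amplitude $(-1)^{x\cdot y}/D$. The heralding amplitude is thus $D^{-D}$ times the permanent of a matrix with rows $y$. This matrix has one column $(-1)^{x\cdot y}$, one column $(-1)^{y_j}$ for each $j$ with $z_j=1$, and $D-1-|z|$ columns of ones.

Define $\ell_y=1+\sum_j(-1)^{y_j}t_j$ in formal variables $t_j$. Let $[t^z]$ extract the coefficient of $\prod_jt_j^{z_j}$. Expanding along the first column gives

$$
\mathrm{Per}=(D-1-|z|)!\sum_y(-1)^{x\cdot y}\,[t^z]\prod_{y'\ne y}\ell_{y'} .
$$

The full product $\prod_{y'}\ell_{y'}$ is even in every $t_j$, because changing the sign of $t_j$ permutes its factors. It therefore equals $1$ modulo $t_1^2,\dots,t_M^2$. It follows that

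$$
[t^z]\prod_{y'\ne y}\ell_{y'}=[t^z]\,\ell_y^{-1}=(-1)^{|z|}\,|z|!\,(-1)^{z\cdot y}.
$$

The sum over $y$ yields

$$\mathrm{Per}=(-1)^{|z|}\,D\,|z|!\,(D-1-|z|)!\;\delta_{xz},$$

which is Eq. (5).

### C. Success and fault probabilities

Label each run as failed, perfect or faulty. Let $G_j$ and $f_j$ be the probabilities of the last two labels at level $j$. We prove by induction that $G_j\ge s$ and $f_j\le2Q\varphi$. At level 0, we have $G_0\ge3/4-\varphi\ge s$ and $f_0\le\varphi$.

A run of level $j+1$ uses $Q$ independent runs of level $j$ and at most $Q$ registers.

*Faults.* Suppose that all registers are perfect and exactly one input pair is faulty. Loading that pair acts only on two anchors, so it corrupts at most two slots. The swaps join disjoint chains of pairs, so at most one of the four pairs entering step 4 is affected. The output is then rejected or perfect.

A faulty output thus requires a faulty register or at least two faulty inputs. Using $2Q^3\varphi\le1$, we obtain

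$$
f_{j+1}\le\tfrac12(Qf_j)^2+Q\varphi\le2Q^4\varphi^2+Q\varphi\le2Q\varphi .
$$

*Success.* Compare the run with an ideal one in which faulty inputs are discarded and faulty registers are replaced by perfect ones. The two coincide unless some fault occurs. This has probability at most

$$Qf_j+Q\varphi\le3Q^2\varphi\le\eta^2/4 .$$

In the ideal run, each of steps 1–3 fails with probability at most $1/16$.

1. For step 1, this holds by construction.
2. In step 2, each input run gives a loaded pair with probability $G_js^2\ge s^3$, independently of the others. For a given choice of two registers, the mean number of loaded pairs is at least $2w_0$. By the Chernoff bound, fewer than $w_0$ are obtained with probability at most $e^{-w_0/4}\le e^{-kb}$. The union bound gives $2^kb^2e^{-kb}<1/16$.
3. In step 3, the number of clicks at a node is binomial with mean $\eta b$. It falls below $\theta b$ with probability at most $e^{-\eta b/(2k^2)}\le e^{-2k}$. The union bound gives $2^ke^{-2k}<1/16$ for $k\ge3$.

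Step 4 of the ideal run succeeds with probability $\eta^2$. Therefore

$$
G_{j+1}\ge\tfrac{13}{16}\eta^2-\tfrac14\eta^2\ge s ,
$$

which completes the induction.
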